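\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,enumerate,geometry,hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\numberwithin{equation}{section}

\def\RR{{\mathbb R}}
\def\ZZ{{\mathbb Z}}
\def\scrL{{\mathcal L}}
\def\scrM{{\mathcal M}}
\def\cl{\operatorname{cl}}
\def\dist{\operatorname{dist}}
\def\GL{\operatorname{GL}}
\def\vol{\operatorname{vol}}

\title{Pair correlation and equidistribution via the triangle inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Marklof proved that a triangular array of points in a bounded Euclidean domain or a compact Riemannian manifold is equidistributed if its pair correlation is sub-Poisson, and that equidistribution gives a Poisson pair correlation on some scale. We present a shorter proof. The main step is to smooth the points over balls of many different radii and to take the average. This step requires only the triangle inequality and the volume of a small ball, so the same few lines serve for domains and for manifolds.
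\end{abstract}

\maketitle

\section{Introduction}

Let $\xi_1,\xi_2,\ldots$ be points of $[0,1]$. They are \emph{uniformly distributed} when every subinterval $I$ receives its fair share of them,
\begin{equation}\label{ud}
\frac1N\,\#\{j\le N \mid \xi_j\in I\}\to |I| \qquad (N\to\infty).
\end{equation}
Pair correlation examines the same points on the much finer scale $1/N$. It is called \emph{Poisson} when, for all $r>0$,
\begin{equation}\label{ppc}
\frac1N\,\#\Big\{j_1\neq j_2\le N \;\Big|\; |\xi_{j_1}-\xi_{j_2}|\le \frac rN\Big\}\to 2r \qquad (N\to\infty).
\end{equation}
Independent uniform random points have both properties almost surely. The fractional parts of $j\alpha$, with $\alpha$ irrational, satisfy \eqref{ud} but not \eqref{ppc}; see \cite{LS}.

That \eqref{ppc} implies \eqref{ud} was discovered by Aistleitner, Lachmann and Pausinger \cite{ALP} and, independently, by Grepstad and Larcher \cite{GL}. Hinrichs, Kaltenb\"ock, Larcher, Stockinger and Ullrich \cite{HKLSU} treated tori with the maximum norm. Steinerberger \cite{St} found a short Fourier proof for tori with the Euclidean norm, which Cohen \cite{Co} adapted to higher order differences. Hauke and Zafeiropoulos \cite{HZ} gave a short elementary proof on the circle. Marklof's theorem \cite{Ma} covers bounded domains with a variable local frame and all compact Riemannian manifolds. It allows triangular arrays and any scale of measurement down to the mean spacing, assumes only an upper bound on the pair correlation, and includes a converse. Grabner and Stepanyuk \cite{GS} used the heat kernel to give another proof that Poisson pair correlation at the mean spacing implies equidistribution, for manifolds of non-negative Ricci curvature.

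The arguments of \cite{GS,HZ,Ma,St} smooth the points at one scale at a time. They therefore need to know the overlap of two smoothing kernels as a function of the distance between their centres. In flat space this is a convolution. For a variable frame it is only approximately a convolution, and in \cite{Ma} a manifold is first cut into pieces and moved to $\RR^d$ by charts.

In this note no overlap is computed. We use only that the intersection of two balls is no larger than the smaller ball, and is empty if the centres are too far apart. For equal radii this bound loses a constant factor, but for very different radii it loses almost nothing. If we average over the radii $2,4,\ldots,2^L$, most pairs of radii are very different, and the total loss is $O(1/L)$. This replaces the four lemmas of \cite{Ma}, the passage to an auxiliary scaling, and the reduction of manifolds to domains. On a flat Euclidean torus the earlier proofs are about as short as ours; the saving is in the general theorem. Section \ref{sec:dom} deals with domains and Section \ref{sec:man} with manifolds. The appendix records some cases which the argument covers at no extra cost, among them flat tori with an arbitrary norm.

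The plan of bounding the variance of a smoothed counting function and then applying the Cauchy--Schwarz inequality is taken from \cite{Ma}; see also \cite{ALP,HZ}. So are the enlargement of the domain and the proof of the converse. Averaging almost orthogonal vectors is an old device, familiar from van der Corput's inequality \cite[Chapter 1]{KN}. What we believe to be new is its use across radii, in place of a formula for the overlap.

\section{Bounded domains}\label{sec:dom}

The setting is that of \cite{Ma}. Write $\vol$ for Lebesgue measure on $\RR^d$, $\|\cdot\|$ for the Euclidean norm, $v$ for the volume of the unit ball, and $\chi_D$ for the indicator function of $D$. Fix a bounded Borel set $\Omega\subset\RR^d$ with $\vol\partial\Omega=0$ and a continuous map $A:\cl\Omega\to\GL(d,\RR)$. Put
\[
\Delta(x)=|\det A(x)|,\qquad \sigma(dx)=\Delta(x)\,dx,
\]
with $A$ normalised so that $\sigma(\Omega)=1$.

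A \emph{triangular array} $\xi$ consists of points $\xi_{ij}\in\Omega$, $1\le j\le N_i$, where $N_1<N_2<\cdots$. It is \emph{equidistributed in $(\Omega,\sigma)$} if the probability measures $\nu_i=N_i^{-1}\sum_j\delta_{\xi_{ij}}$ converge weakly to $\sigma$, that is, on all bounded continuous functions on $\Omega$.

Call an increasing sequence $M=(M_i)$ \emph{admissible} if $0<M_i\le N_i$ and $M_i\to\infty$. The \emph{pair correlation measure} at this scale is given by
\begin{equation}\label{rho}
\rho_i f=\frac{M_i}{N_i^2}\sum_{j_1\neq j_2} f\big(M_i^{1/d}A(\xi_{ij_1})(\xi_{ij_1}-\xi_{ij_2})\big),\qquad f\in C_c(\RR^d).
\end{equation}
It has a \emph{Poisson limit} if $\rho_i\to\vol$ vaguely, that is, $\rho_if\to\vol f$ for all such $f$. Let $\widetilde\rho_i$ and $\omega$ be the images of $\rho_i$ and $\vol$ under $w\mapsto\|w\|$, so that $\omega[0,r]=vr^d$. We say that $\widetilde\rho_i$ has a \emph{sub-Poisson limit} if
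\begin{equation}\label{sub}
\limsup_{i\to\infty}\widetilde\rho_i[0,r]\le vr^d\qquad\text{for all } r>0.
\end{equation}
In \cite{Ma} this hypothesis also appears in the form $\limsup_i\widetilde\rho_ih\le\omega h$ for all non-negative $h\in C_c(\RR_{\ge0})$. That form implies \eqref{sub}, on approximating $\chi_{[0,r]}$ from above, so both are covered here.

\begin{thm}[Marklof]\label{thm:dom}
For every triangular array $\xi$ in $\Omega$:
\begin{enumerate}[{\rm (i)}]
\item If $\widetilde\rho_i$ has a sub-Poisson limit for some admissible $M$, then $\xi$ is equidistributed in $(\Omega,\sigma)$.
\item If $\xi$ is equidistributed in $(\Omega,\sigma)$, then $\rho_i$ has a Poisson limit for some admissible $M$.
\end{enumerate}
\end{thm}

Any proof of (i) must use \eqref{sub} for arbitrarily large $r$. Indeed, on the circle a sequence can have Poisson pair correlation up to any given radius without being uniformly distributed \cite{HZ}.

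Extend $\Delta$ to a positive continuous function on $\RR^d$, by applying Tietze's theorem to $\log\Delta$, and extend $\sigma$ accordingly. For $x\in\Omega$ and $t>0$ define the ``ball''
\[
B(x,t)=\{z\in\RR^d \mid \|A(x)(x-z)\|\le t\}.
\]
In this notation
\begin{equation}\label{count}
\widetilde\rho_i[0,r]=\frac{M_i}{N_i^2}\,\#\big\{j_1\neq j_2 \;\big|\; \xi_{ij_2}\in B(\xi_{ij_1},rM_i^{-1/d})\big\}.
\end{equation}
The first lemma lists all the geometry that we need.

\begin{lem}\label{lem:balls}
There is a constant $C\ge1$ such that, for $x,y\in\Omega$ and $s,t>0$:
\begin{enumerate}[{\rm (a)}]
\item every point of $B(x,t)$ is within distance $Ct$ of $x$;
\item $\sigma(B(x,t))=(1+o(1))\,vt^d$ as $t\to0$, uniformly in $x$;
\item if $B(x,s)$ meets $B(y,t)$, then $x\in B(y,t+Cs)$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $c\ge1$ bound the operator norms of $A$ and $A^{-1}$ on $\cl\Omega$, and take $C=c^2$. Then $\|x-z\|\le ct$ for $z\in B(x,t)$, which gives (a). Claim (b) holds because $\vol B(x,t)=vt^d/\Delta(x)$ and $\log\Delta$ is uniformly continuous on bounded sets. For (c), take $z$ in both balls; then
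\[
\|A(y)(y-x)\|\le\|A(y)(y-z)\|+\|A(y)(z-x)\|\le t+c^2s. \qedhere
\]
\end{proof}

Now spread the mass of each point evenly over a ball around it. For $r>0$ this gives
\[
u_{i,r}=\frac1{N_i}\sum_{j=1}^{N_i}\frac{\chi_{B(\xi_{ij},\,rM_i^{-1/d})}}{\sigma\big(B(\xi_{ij},rM_i^{-1/d})\big)},
\]
a probability density with respect to $\sigma$.

\begin{lem}\label{lem:two}
Let $M$ be admissible and assume \eqref{sub}. Then, with $K=(1+C)^d+1/v$,
\[
\limsup_{i\to\infty}\int u_{i,r}\,u_{i,R}\,d\sigma\le 1+K\,\frac rR\qquad\text{for } 1\le r\le R.
\]
\end{lem}

\begin{proof}
Put $s=rM_i^{-1/d}$ and $t=RM_i^{-1/d}$. The integral is the mean, over all $N_i^2$ pairs $(y,x)=(\xi_{ij_1},\xi_{ij_2})$, of
\[
\frac{\sigma\big(B(x,s)\cap B(y,t)\big)}{\sigma(B(x,s))\,\sigma(B(y,t))}.
\]
This quotient is at most $1/\sigma(B(y,t))$, which is $(1+o(1))M_i/(vR^d)$ by Lemma \ref{lem:balls}(b). By Lemma \ref{lem:balls}(c) it vanishes unless $x\in B(y,t+Cs)$. Counting the pairs with $j_1\ne j_2$ by \eqref{count}, and adding the $N_i$ pairs with $j_1=j_2$, we get
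\[
\int u_{i,r}\,u_{i,R}\,d\sigma\le\frac{1+o(1)}{vR^d}\Big(\widetilde\rho_i[0,R+Cr]+\frac{M_i}{N_i}\Big).
\]
By \eqref{sub} and $M_i\le N_i$, the upper limit is at most $(1+Cr/R)^d+1/(vR^d)$. Finally, $(1+Cr/R)^d\le1+(1+C)^d\,r/R$ by convexity, and $R^{-d}\le r/R$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dom} (i)]
Fix an integer $L\ge1$ and set $u_i=\frac1L\sum_{a=1}^L u_{i,2^a}$. By Lemma \ref{lem:two},
\begin{equation}\label{L2}
\limsup_{i\to\infty}\int u_i^2\,d\sigma\le 1+\frac K{L^2}\sum_{a,b=1}^L2^{-|a-b|}\le1+\frac{3K}L .
\end{equation}

Let $F$ be a relatively closed subset of $\Omega$, and let $F_\epsilon\subset\Omega_\epsilon$ be the $\epsilon$-neighbourhoods of $F$ and $\Omega$ in $\RR^d$. For large $i$, Lemma \ref{lem:balls}(a) shows that $u_i$ moves no mass by as much as $\epsilon$. Thus $\nu_i(F)\le\int_{F_\epsilon}u_i\,d\sigma$ and $\int_{\Omega_\epsilon}u_i\,d\sigma=1$. By the Cauchy--Schwarz inequality,
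\[
\nu_i(F)-\sigma(F_\epsilon)\le\int_{\Omega_\epsilon}|u_i-1|\,d\sigma
\le\sigma(\Omega_\epsilon)^{1/2}\Big(\int u_i^2\,d\sigma-2+\sigma(\Omega_\epsilon)\Big)^{1/2}.
\]
Let $i\to\infty$, and then $\epsilon\to0$. Since $\sigma(\partial\Omega)=0$, we have $\sigma(F_\epsilon)\to\sigma(\cl F)=\sigma(F)$ and $\sigma(\Omega_\epsilon)\to1$. Hence \eqref{L2} yields
\[
\limsup_{i\to\infty}\nu_i(F)\le\sigma(F)+\sqrt{3K/L}.
\]
As $L$ is arbitrary, $\limsup_i\nu_i(F)\le\sigma(F)$ for every closed $F$ in the metric space $\Omega$. By the portmanteau theorem \cite[Theorem 2.1]{Bi}, this is equivalent to the weak convergence $\nu_i\to\sigma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dom} (ii)]
For an integer $m\ge1$, let $\rho_{i,m}$ be the measure \eqref{rho} with $m$ in place of $M_i$, and let $f\in C_c(\RR^d)$. On a separable metric space, $\nu_i\to\sigma$ implies $\nu_i\otimes\nu_i\to\sigma\otimes\sigma$ weakly \cite[Theorem 2.8]{Bi}. The diagonal terms omitted in \eqref{rho} amount to $mf(0)/N_i\to0$. So, as $i\to\infty$,
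\begin{align*}
\rho_{i,m}f\to\rho_{\infty,m}f&:=m\int_\Omega\int_\Omega f\big(m^{1/d}A(x)(x-y)\big)\,\sigma(dy)\,\sigma(dx)\\
&\phantom{:}=\int_\Omega\int_{\RR^d}f(w)\,(\chi_\Omega\Delta)\big(x-m^{-1/d}A(x)^{-1}w\big)\,dw\,dx .
\end{align*}
Almost every $x\in\Omega$ is an interior point. Dominated convergence therefore gives $\rho_{\infty,m}f\to\sigma(\Omega)\vol f=\vol f$ as $m\to\infty$.

It remains to let $m$ grow slowly with $i$. The vague topology on locally finite measures is metrisable \cite[Theorem A2.3]{Ka}. Fix a metric, and choose $i_1<i_2<\cdots$ so that $\rho_{i,m}$ is within $1/m$ of $\rho_{\infty,m}$ for all $i\ge i_m$. Put $M_i=m$ for $i_m\le i<i_{m+1}$, and $M_i=1$ for $i<i_1$. Then $M_i\to\infty$, $M_i\le i\le N_i$, and $\rho_i\to\vol$.

If $M$ is to increase strictly, multiply $M_i$ by $c_i=i/(i+1)$. This replaces $\rho_if$ by $c_i\rho_if_i$, where $f_i(w)=f(c_i^{1/d}w)$. The limit is unchanged, because $f_i\to f$ uniformly with supports in a fixed compact set.
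\end{proof}

\section{Riemannian manifolds}\label{sec:man}

Let $(\scrM,g)$ be a compact Riemannian manifold of dimension $d$, with geodesic distance $\dist_g$ and Riemannian measure $\vol_g$ of total mass one. We assume there is no boundary; the appendix explains how to allow one. For a triangular array $\xi$ in $\scrM$ and an admissible $M$, set
\[
\rho_i^{(g)}h=\frac{M_i}{N_i^2}\sum_{j_1\neq j_2}h\big(M_i^{1/d}\dist_g(\xi_{ij_1},\xi_{ij_2})\big),\qquad h\in C_c(\RR_{\ge0}).
\]
Here a \emph{Poisson limit} means vague convergence to $\omega$, and a \emph{sub-Poisson limit} means that $\rho_i^{(g)}$ satisfies \eqref{sub}.

\begin{thm}[Marklof]\label{thm:man}
For every triangular array $\xi$ in $\scrM$:
\begin{enumerate}[{\rm (i)}]
\item If $\rho_i^{(g)}$ has a sub-Poisson limit for some admissible $M$, then $\xi$ is equidistributed in $(\scrM,\vol_g)$.
\item If $\xi$ is equidistributed in $(\scrM,\vol_g)$, then $\rho_i^{(g)}$ has a Poisson limit for some admissible $M$.
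\end{enumerate}
\end{thm}

\begin{proof}[Proof of (i)]
Take $\Omega=\scrM$ and $\sigma=\vol_g$, and let $B(x,t)$ be the closed geodesic ball. Then \eqref{count} holds for $\rho_i^{(g)}$, and Lemma \ref{lem:balls} holds with $C=1$. Indeed, (a) is the definition of the ball and (c) is the triangle inequality. Claim (b) is the standard volume asymptotics: by compactness, the injectivity radius is positive and the Jacobian of $\exp_x$ tends to $1$ at the origin uniformly in $x$. The proofs of Lemma \ref{lem:two} and Theorem \ref{thm:dom} (i) now apply word for word, with neighbourhoods taken in $\scrM$, so that $\Omega_\epsilon=\scrM$.
\end{proof}

\begin{proof}[Proof of (ii)]
Replace $M_i$ by a fixed $m$. As before, the resulting measures converge vaguely, as $i\to\infty$, to the image $\rho^{(g)}_{\infty,m}$ of $m\,\sigma\otimes\sigma$ under $(x,y)\mapsto m^{1/d}\dist_g(x,y)$. By Lemma \ref{lem:balls}(b), for every $r>0$,
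\begin{equation}\label{limit}
\rho^{(g)}_{\infty,m}[0,r]=m\int_\scrM\sigma\big(B(x,rm^{-1/d})\big)\,\sigma(dx)\to vr^d\qquad(m\to\infty).
\end{equation}
Thus $\rho^{(g)}_{\infty,m}\to\omega$ vaguely. Now choose $M$ as in the proof of Theorem \ref{thm:dom} (ii).
\end{proof}

\appendix

\section{Flat tori and other variants}

The following remarks are not needed for the proofs above.

\begin{enumerate}[A.]
\item \emph{Metric spaces.} The manifold structure entered Section \ref{sec:man} only through Lemma \ref{lem:balls}(b). Theorem \ref{thm:man} therefore holds on every compact metric space with a Borel probability measure $\sigma$ such that $\sigma(B(x,t))=(1+o(1))\,vt^d$ uniformly as $t\to0$. Here $v>0$ and $d\ge1$ may be any real numbers, with $\omega[0,r]=vr^d$.

\item \emph{Flat tori.} Let $\scrL\subset\RR^d$ be a lattice of covolume one, and give $\RR^d/\scrL$ the quotient metric of an arbitrary norm. Small balls have volume exactly $vt^d$, where $v$ is now the volume of the unit ball of that norm, so remark A applies. Since $C=1$, the proof uses \eqref{sub} only at the integers $r=2^a+2^b$. Taking $\scrL=\ZZ^d$ and $M_i=N_i=i$, we obtain both \cite[Theorem 2]{HKLSU} (maximum norm, integer radii) and \cite[Theorem 1]{St} (Euclidean norm).

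\item \emph{Manifolds with boundary.} If $\scrM$ has a smooth boundary, extend $g$ to the double of $\scrM$ and regard $\scrM$ as a domain $\Omega$ in this closed manifold. Near a boundary point, use a chart in which $\scrM$ is a half-space and $g$ is Euclidean at that point. In a small enough neighbourhood, the intrinsic and ambient distances both agree with the Euclidean one up to a factor as close to $1$ as we please. By compactness their ratio tends to $1$ uniformly at short range, so \eqref{sub} passes from the intrinsic to the ambient distance. Since $\vol_g\partial\scrM=0$, the proof of (i) applies with ambient balls and neighbourhoods. For (ii), use intrinsic balls. The limit \eqref{limit} then follows by dominated convergence, because $m\,\sigma(B(x,rm^{-1/d}))$ is uniformly bounded and tends to $vr^d$ at interior points.
\end{enumerate}

\end{document}
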